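\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\der}{\partial}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theoremU}{Theorem}
\newtheorem*{corU}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Uniqueness Problem for Maximal Immediate Extensions]{The Uniqueness Problem for Maximal Immediate Extensions of $H$-Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pre-differential-valued fields of $H$-type have a unique spherically complete immediate strict extension. For an $H$-field this happens only if its henselization is dense in that extension. Every other $H$-field has at least continuum many such extensions.
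\end{abstract}

\maketitle

\section*{Introduction}

\noindent
All valued fields below have residue characteristic zero, and the derivation of a valued differential field is assumed to be continuous. Given such a field $K$, we write $v$, $\Gamma$, $\OO$, $\oo$, $k$, $\der$ for its valuation, value group, valuation ring, maximal ideal, residue field, and derivation. We put $f'=\der f$ and $f^\dagger=f'/f$, and let $f\preceq g$ and $f\prec g$ mean $vf\ge vg$ and $vf>vg$. The derivation is \emph{small} if $\der\oo\subseteq\oo$; it then induces a derivation on $k$. A differential field is \emph{linearly surjective} if every nonzero linear differential operator over it is surjective.

Aschenbrenner, van den Dries, and van der Hoeven \cite{MI} proved that $K$ has a spherically complete immediate extension $M$ that is \emph{strict}: each inclusion $\der\oo\subseteq\phi\oo$ or $\der\OO\subseteq\phi\oo$ with $\phi\in K^\times$ that holds in $K$ also holds in $M$. We call such an $M$ a \emph{hull} of $K$. By Kaplansky \cite{Ka}, any two hulls are isomorphic over $K$ as valued fields. If they are always isomorphic over $K$ as valued differential fields, then $K$ is said to have the \emph{uniqueness property}. The problem left open in \cite{MI} is which $K$ have it.

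We solve this problem for the fields of asymptotic analysis. Following \cite{ADH}, $K$ is \emph{pre-d-valued} if $f'\prec g^\dagger$ whenever $f\preceq1$ and $0\ne g\prec1$. Such a field is of \emph{$H$-type} if $f^\dagger\succeq g^\dagger$ whenever $0\neq f\preceq g\prec1$. Examples are all Hardy fields, all $H$-fields and pre-$H$-fields, and the field $\T$ of transseries.

\begin{theoremU}
Let $K$ be a pre-d-valued field of $H$-type. Then $K$ has the uniqueness property if and only if at least one of the following holds:
\begin{enumerate}
\item[(D)] the henselization of $K$ is dense in a hull of $K$;
\item[(L)] for some $\phi\in K^\times$, the derivation $\phi^{-1}\der$ is small and makes the residue field linearly surjective.
\end{enumerate}
If neither holds, then $K$ has at least $2^{\aleph_0}$ hulls that are pairwise non-isomorphic over $K$.
\end{theoremU}

\noindent
Condition (D) does not involve the derivation: it says that the completion of the henselization is spherically complete. It is sufficient because $\der$ extends in only one way to the henselization, and from there in only one continuous way to the completion.

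The sufficiency of (L), for arbitrary valued differential fields, was conjectured in \cite{MI}. It was proved for monotone fields in \cite[Theorem~7.4.3]{ADH} and for value groups of finite rank in \cite{DP}. The case we need is due to Pynn-Coates \cite{PC2}: \emph{if an asymptotic field has small derivation and linearly surjective residue field, then any two of its maximal immediate extensions with small derivation are isomorphic over it.} Pre-d-valued fields are asymptotic, so this covers (L). Our contribution is the necessity of ``(D) or (L)'', together with the count. Some hypothesis on $K$ is needed for this, as the case $\der=0$ shows.

In an $H$-field, $\OO$ is the sum of $\oo$ and the constant field, so (L) never holds. Its hulls are its spherically complete immediate $H$-field extensions \cite[Introduction]{MI}. Hence the differential analogue of Kaplansky's theorem is true for $H$-fields only in the trivial case:

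\begin{corU}
An $H$-field has a unique spherically complete immediate $H$-field extension if the completion of its henselization is spherically complete, and at least $2^{\aleph_0}$ of them otherwise.
\end{corU}

\noindent
In the negative direction, \cite[Section~8]{MI} gives one specially constructed $H$-field without the uniqueness property, and the case $\Gamma=\Z^2$ is left open there. By the corollary, uniqueness fails for every Liouville closed $H$-field, hence for every maximal Hardy field, and also for $\R(x,\mathrm e^x)$, whose value group is $\Z^2$. Each of $\T$ and $\R(x,\mathrm e^x)$ has exactly $2^{2^{\aleph_0}}$ hulls (Section~\ref{sec:end}). By contrast, for $\omega$-free $H$-fields the maximal \emph{differentially algebraic} immediate extension is unique \cite[Chapter~14]{ADH}, \cite{PC1}.

The example in \cite{MI} rests on two linear equations over $K$ that can be solved separately, but not in the same hull. This method is unavailable when $K$ is linearly surjective, as $\T$ is. One then needs equations with coefficients outside $K$, and an isomorphism over $K$ might move these coefficients. Section~\ref{sec:res} removes the difficulty. If (L) fails, then every hull carries a \emph{residue map} $\ell$, and an element $g$ is determined by the residues $\ell(ag)$ with $a\in K$. In particular, hulls are then \emph{rigid}: they have no nontrivial automorphisms over $K$. It remains to perturb the derivation of a hull (Section~\ref{sec:pert}) so that these residues stay the same while $\ell(g^2)$ changes. This is possible when $g$ is generic in a quantitative sense (Sections~\ref{sec:gen} and~\ref{sec:use}). The one situation where we find no generic element is handled by counting poles (Section~\ref{sec:poles}).

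Several ingredients are borrowed. The operator $\der-\lambda$ of Section~\ref{sec:res} comes from \cite[Section~11.5]{ADH} and \cite[Section~8]{MI}, and the proof of Proposition~\ref{res} is a standard ultrametric argument as in \cite{Ku}. The averaging of conjugates in Lemma~\ref{dist} is as in Ax \cite{Ax}, and our seminorm on differentials is a variant of the K\"ahler seminorm of Temkin \cite{Te}. The use of poles goes back to Liouville and Ostrowski. Part of Lemma~\ref{nondense} is a classical argument on Banach spaces \cite{Ro}; see \cite{BK} for related results on valued fields. Lemma~\ref{cyclic} is modeled on the cyclic vector lemma.

\subsection*{Notations and conventions}
We follow \cite{ADH}. Thus $f\asymp g$ means $vf=vg$, and $f\sim g$ means $f-g\prec f$. The sets of nonzero and of positive elements of $\Gamma$ are $\Gamma^{\ne}$ and $\Gamma^>$, and $\alpha=o(\beta)$ means $n|\alpha|<|\beta|$ for all $n\ge 1$. The \emph{compositional conjugate} $K^\phi$ is $K$ with the derivation $\phi^{-1}\der$. Passing to $K^\phi$ affects neither (D), nor (L), nor the number of hulls, which we always count up to isomorphism over $K$.

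For a convex subgroup $\Delta$ of $\Gamma$, let $K_\Delta$ be the coarsening of $K$ with value group $\Gamma/\Delta$. Its residue field, as a valued field with value group $\Delta$ and residue field $k$, is denoted by $K|_\Delta$. In the ring $K[\der]$ of linear differential operators, $Lf$ is a product, whereas $L(f)$ is the value of $L$ at $f$. The prefix ``d-'' stands for ``differentially''.

\section{Preliminaries}\label{sec:prelim}

\noindent
\emph{From now on $K$ is pre-d-valued of $H$-type and $\Gamma\ne\{0\}$.} (If $\Gamma=\{0\}$, then $K$ is its own hull.)

\subsection*{Two kinds of fields}
For $\gamma=vf\ne0$ put $\psi(\gamma)=v(f^\dagger)$ and $\gamma'=\gamma+\psi(\gamma)=v(f')$, and let $\Psi=\psi(\Gamma^{\ne})$. Then $\Psi<(\Gamma^>)'$. By \cite[Lemma~6.5.4]{ADH}, the map $\gamma\mapsto\gamma'$ is strictly increasing and
\begin{equation}\label{slow}
\psi(\alpha)-\psi(\beta)=o(\alpha-\beta)\qquad\text{for distinct }\alpha,\beta\in\Gamma^{\ne}.
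\end{equation}
By \cite[9.2.1, 9.2.16]{ADH} there are two possibilities.
\begin{enumerate}
\item A unique $\beta$ satisfies $\Psi\le\beta<(\Gamma^>)'$, and $(\Gamma^{\ne})'=\Gamma\setminus\{\beta\}$. Compositional conjugation can make $\beta=0$. If $\beta=0$, we say that $K$ is of the \emph{first kind}.
\item There is no such $\beta$, and $(\Gamma^{\ne})'=\Gamma$. We say that $K$ is of the \emph{second kind}.
\end{enumerate}
In case (2), $\Psi$ has no largest element. As $\psi$ is decreasing on $\Gamma^>$ and constant on archimedean classes, $\Gamma$ then has no least nontrivial convex subgroup.

The derivation of $K^\phi$ is small iff $v\phi<(\Gamma^>)'$. Unless $v\phi$ is the largest such value, the induced derivation on $k$ is trivial \cite[Lemma~1.8]{MI}. So (L) fails for fields of the second kind, and for fields of the first kind it says that $k$ is linearly surjective.

\subsection*{Hulls}
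An immediate extension $L$ of $K$ is strict iff it is asymptotic \cite[Lemmas~1.11, 1.12]{MI}. In that case it has the same $\psi$, and it is pre-d-valued because $\OO_L=\OO+\oo_L$. By \cite[Lemma~1.5]{MI}, to prove strictness it is enough to check that
\begin{equation}\label{strict}
\der\oo_L\subseteq\phi\oo_L\qquad\text{for all $\phi\in K^\times$ with }v\phi<(\Gamma^>)'.
\end{equation}
The henselization of $K$ embeds uniquely over $K$ into each hull, and so has the same hulls as $K$.

\subsection*{Specialization}
Call a convex subgroup $\Delta\ne\{0\}$ of $\Gamma$ \emph{adapted} if $K$ is of the first kind, or $K$ is of the second kind and $\psi(\delta)=0$ for some $\delta\in\Delta^{\ne}$.

\begin{lemma}\label{spec}
Let $\Delta$ be adapted. Then $\psi(\Delta^{\ne})\subseteq\Delta$, and $K|_\Delta$ is pre-d-valued of $H$-type, of the same kind as $K$, with the same differential residue field. Up to isomorphism, the hulls of $K|_\Delta$ are the fields $M|_\Delta$ with $M$ a hull of $K$. In particular, $K$ has at least as many hulls as $K|_\Delta$.
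\end{lemma}

\begin{proof}
For the first kind we have $-\gamma<\psi(\gamma)\le0$ for all $\gamma>0$; for the second kind use \eqref{slow}. This gives $\psi(\Delta^{\ne})\subseteq\Delta$. The derivation is small on $K$, hence on $K_\Delta$ \cite[Corollary~4.4.4]{ADH}, so it induces a derivation on $K|_\Delta$. This field is pre-d-valued, and its function $\psi$ is the restriction of that of $K$. The kind is preserved since $\psi(\Delta^{\ne})$ is cofinal in $\Psi$ and $(\Delta^>)'$ is coinitial in $(\Gamma^>)'$. If $M$ is a hull of $K$, then $M|_\Delta$ is a spherically complete immediate asymptotic extension of $K|_\Delta$, that is, a hull.

Conversely, let $N$ be a hull of $K|_\Delta$. By \cite[Lemma~6.8, Proposition~6.11]{MI}, $K_\Delta$ has a spherically complete extension $F$ with small derivation, value group $\Gamma/\Delta$, and differential residue field $N$. Composing the valuations of $F$ and $N$ gives a spherically complete immediate extension $M$ of $K$ with $M|_\Delta=N$ \cite[Lemmas~6.9, 6.10]{MI}. To check \eqref{strict} we may assume $v\phi\ge0$, so that $v\phi\in\Delta$. For $f\in\oo_M$, the image of $f'$ in $N$ lies in $\der\oo_N$, and hence is $\prec$ the image of $\phi$. Thus $f'\prec\phi$.
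\end{proof}

\section{Residues}\label{sec:res}

\noindent
\emph{In this section $K$ is of the first or second kind, \textup{(L)} fails, and $M$ is a hull of $K$.}

\subsection*{The operator $A$}
We choose a monic operator $A$ of order $r\ge1$, an element $\lambda\in M$, a proper additive subgroup $V$ of $k$, and a set $\Gamma_0\subseteq\Gamma$.

Let $K$ be of the first kind. If the derivation of $k$ is trivial, put $A=\der$. Otherwise, since $k$ is not linearly surjective, some monic irreducible operator over $k$ is not surjective; let $A\in\OO[\der]$ be a monic lift of it. In both cases let $\bar A\in k[\der]$ be the reduction of $A$, and set $V=\bar A(k)$, $\lambda=0$, $\Gamma_0=\Gamma^{\ne}$. We use the same $A$ for all hulls of $K$.

Let $K$ be of the second kind, and let $z,w$ range over the nonzero elements $\not\asymp1$ of $K$. If $u=z^\dagger/w^\dagger\preceq1$, then $u'\prec z^\dagger$, so $z^{\dagger\dagger}-w^{\dagger\dagger}=u^\dagger\prec w^\dagger$. Thus the balls $-z^{\dagger\dagger}+z^\dagger\oo_M$ form a nest with no smallest member, and there is $\lambda\in M$ with
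\begin{equation}\label{lambda}
\lambda+z^{\dagger\dagger}\prec z^\dagger\qquad\text{for all }z.
\end{equation}
The other solutions of \eqref{lambda} are the $\lambda+\epsilon$ with $v\epsilon>\Psi$. Set $A=\der-\lambda$, $V=\{0\}$, $\Gamma_0=\Gamma$.

For either kind, $A$ has its coefficients in $K\langle\lambda\rangle$. We write $[c]$ for the image of $c\in\OO_M$ in the nonzero group $k/V$.

\begin{lemma}\label{iso}
There is a strictly increasing bijection $i\colon\Gamma_0\to\Gamma^{\ne}$ such that $vA(y)=i(vy)$ for all $y\in M$ with $vy\in\Gamma_0$. Each $i(\gamma)-\gamma$ is a sum of elements of $\Psi$, and for the first kind $i$ preserves signs. For each $h\in M^\times$ with $h\not\asymp1$ there is $y\in M$ with $vy\in\Gamma_0$ and $A(y)\sim h$.
\end{lemma}

\begin{proof}
Since $M$ is pre-d-valued, $(uy)'\sim uy'$ for $u\asymp1$ and $0\ne y\not\asymp1$. For the first kind, $\gamma\mapsto\gamma'$ is an increasing permutation of $\Gamma^{\ne}$ that preserves signs. So the lemma holds for the powers of $\der$ in place of $A$. If the derivation of $k$ is nontrivial, then $\Psi<0$. Hence $y\prec y'\prec y''\prec\cdots$ for $0\ne y\not\asymp1$, and so $A(y)\sim y^{(r)}$.

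For the second kind, every $y\in M^\times$ has the form $u/z'$ with $u\asymp1$ and $z\in K^\times$, $z\not\asymp1$. By \eqref{lambda},
$$y^\dagger-\lambda\ =\ u^\dagger-z^\dagger-(\lambda+z^{\dagger\dagger})\ \sim\ -z^\dagger,$$
so $A(y)\sim-u/z$. The lemma follows, with $i(-\alpha')=-\alpha$.
\end{proof}

\begin{prop}\label{res}
We have $M=A(M)+\OO_K$. There is a unique additive map $\ell\colon M\to k/V$ with kernel $A(M)$ such that $\ell(c)=[c]$ for all $c\in\OO_M$.
\end{prop}

\begin{proof}
Let $0\ne h\not\asymp1$ and $Y=\{y\in M:h-A(y)\preceq h\}$. We claim that $h-A(y)$ is $0$ or $\asymp1$ for some $y\in Y$. Suppose not. For $y\in Y$ put
$$\beta_y=v\big(h-A(y)\big)\in\Gamma^{\ne},\qquad B_y=\{z\in M:\ v(z-y)\ge i^{-1}(\beta_y)\}.$$
If $z\in B_y$, then $vA(z-y)\ge\beta_y$. (If $K$ is of the first kind and $z-y\asymp1$, this holds because $\beta_y<0$ and $A(z-y)\preceq1$.) Hence $z\in Y$ and $B_z\subseteq B_y$. Spherical completeness and Zorn's lemma now give a minimal ball $B_y$. But Lemma~\ref{iso} yields $z\in B_y$ with $\beta_z>\beta_y$, and then $B_z\subsetneq B_y$. This proves the claim.

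It follows that $M=A(M)+\OO_M$ and $\oo_M\subseteq A(M)$, so $M=A(M)+\OO_K$. Lemma~\ref{iso} also shows that $A(M)\cap\OO_M$ is the preimage of $V$ in $\OO_M$. Thus $M/A(M)\cong k/V$.
\end{proof}

\noindent
We call $\ell$ the \emph{residue map} of $M$. For example, on a Hahn field $\R((t^\Q))$ with derivation $t\,d/dt$ it takes the constant term. For the second kind, $\ell$ depends on $\lambda$.

\subsection*{Rigidity}

\begin{lemma}\label{sep}
If $\epsilon\in M$ and $\ell(K\epsilon)=0$, then $\epsilon=0$. If $K$ is of the second kind, then different choices of $\lambda$ give residue maps with different restrictions to $K$.
\end{lemma}

\begin{proof}
If $\epsilon\ne0$, then for suitable $a\in K$ we have $a\epsilon\asymp1$ with residue class outside $V$, and so $\ell(a\epsilon)\ne0$.

Let $\lambda^*=\lambda+\epsilon\ne\lambda$ be another choice, with operator $A^*$ and residue map $\ell^*$. As $v\epsilon>\Psi$, we have $\epsilon\asymp z'$ for some $z\in\oo_K$. Write $1/z=A(y)+c$ with $c\in\OO_K$. Then $y\asymp1/z'$ by the proof of Lemma~\ref{iso}, so $\epsilon y\asymp1$. From $1/z=A^*(y)+\epsilon y+c$ we get $\ell^*(1/z)=[\epsilon y]+\ell(1/z)\ne\ell(1/z)$.
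\end{proof}

\begin{cor}\label{pin}
For $j=1,2$, let $M_j$ be a hull of $K$ with residue map $\ell_j$ formed from $\lambda_j$, and let $g_j\in M_j$. Suppose that $\ell_1(a+bg_1)=\ell_2(a+bg_2)$ for all $a,b\in K$. Then each isomorphism $\sigma\colon M_1\to M_2$ over $K$ satisfies $\sigma g_1=g_2$ and $\ell_2\circ\sigma=\ell_1$.
\end{cor}

\begin{proof}
The map $\ell_1\circ\sigma^{-1}$ is the residue map of $M_2$ formed from $\sigma\lambda_1$, and it agrees with $\ell_2$ on $K$. By Lemma~\ref{sep} it equals $\ell_2$. Hence $\ell_2\big(b(\sigma g_1-g_2)\big)=0$ for all $b\in K$, and so $\sigma g_1=g_2$.
\end{proof}

\noindent
Taking $M_1=M_2$, $\lambda_1=\lambda_2$, and $g_1=g_2$ gives:

\begin{cor}\label{rigid}
The identity is the only automorphism of $M$ over $K$.
\end{cor}

\section{Perturbing the Derivation}\label{sec:pert}

\noindent
\emph{In Sections~\ref{sec:pert}--\ref{sec:use} we keep the assumptions and notations of Section~\ref{sec:res}. We also assume that $K$ is henselian, that $\Gamma$ has a largest proper convex subgroup $\Delta$, and that $\Delta$ is adapted if $K$ is of the second kind.} The letter $E$ denotes a field between $K$ and $M$, and $E^{\mathrm a}$ is its algebraic closure in $M$.

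\subsection*{An absolute value}
Embed $\Gamma/\Delta$ in $\R$ and put $|f|=\exp(-(vf+\Delta))$. This absolute value is trivial on $\Q$ and defines the same topology as $v$, and $M$ is spherically complete for it. We write $\dot E=E|_\Delta$ for the residue field of $(E,|\cdot|)$, and use a dot for reduction as well.

By \eqref{slow}, any two elements of $\Psi$ differ by an element of $\Delta$. If $\Delta\ne\{0\}$, then $\Psi$ meets $\Delta$ by Lemma~\ref{spec}, and if $\Delta=\{0\}$, then $\Psi=\{0\}$. So $\Psi\subseteq\Delta$. Consequently $|f^\dagger|=1$ for $0\ne f\not\asymp1$, and $|f'|\le|f|$ for all $f\in M$. The coefficients of $A$ are $\preceq1$; for the second kind, apply \eqref{lambda} with $z^\dagger\asymp1$. Lemma~\ref{iso} gives
\begin{equation}\label{size}
A(y)\in h+\OO_K\quad\Longrightarrow\quad|y|\le\max(1,|h|).
\end{equation}

For $L=\sum_jL_j\der^j\in M[\der]$ put $\|L\|=\max_j|L_j|$. Writing the coefficients on the right gives the same number. This norm is multiplicative: if $m$ and $n$ are the largest indices at which the norms of two nonzero operators are attained, then the coefficient of $\der^{m+n}$ in their product has a single dominant term. So the norm extends multiplicatively to the skew field $\mathbb D$ of fractions of $M[\der]$.

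\begin{lemma}\label{irr}
The reduction $\dot A$ is irreducible in $\dot M[\der]$.
\end{lemma}

\begin{proof}
We may assume $r\ge2$, so $K$ is of the first kind and $\bar A$ is irreducible. Suppose $\dot A=B_1B_2$. Call an operator over $\dot M$ primitive if the least valuation of its coefficients is $0$. Reduction to the domain $k[\der]$ shows that a product of primitive operators is primitive. Moving a scalar from $B_2$ to $B_1$, we make $B_2$ primitive, and then so is $B_1$. Now $\bar A=\bar B_1\bar B_2$, and neither order drops under reduction because $\bar A$ has order $r$. So $B_1$ or $B_2$ has order $0$.
\end{proof}

\subsection*{Bounded derivations}
For a derivation $D$ of a subfield of $M$ let $\|D\|=\sup_{f\ne0}|Df|/|f|$. Let $T_E$ be the set of derivations $D$ of $M$ with $\|D\|\le1$ that vanish on $E$.

\begin{lemma}\label{ext}
A derivation $D$ of $E$ that vanishes on $K$ and has $\|D\|\le1$ extends to an element of $T_K$.
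\end{lemma}

\begin{proof}
Apply the existence theorem of \cite{MI} to the valued differential field $(E,v,D)$. By Kaplansky's theorem we can identify the resulting hull with $M$ as a valued field over $E$. For $\phi\in K$ with $|\phi|>1$ we have $D\OO_E\subseteq\phi\oo_E$, so $D\OO_M\subseteq\phi\oo_M$ by strictness. Hence $|Du|\le1$ for all $u\in\OO_M$. Every element of $M^\times$ is $au$ with $a\in K$ and $u\asymp1$, and $D(au)=aDu$.
\end{proof}

\begin{cor}\label{gauss}
Let $(u_j)_{j\in I}$ be a family in $M$ with $|u_j|=1$ and with the $\dot u_j$ algebraically independent over $\dot E$. For each $J\subseteq I$ there is $D\in T_E$ with $Du_j=1$ for $j\in J$ and $Du_j=0$ for $j\notin J$.
\end{cor}

\begin{proof}
On $E(u_j:j\in I)$ the absolute value is the Gauss norm, for which $\sum_{j\in J}\partial/\partial u_j$ has norm $\le1$. Now use Lemma~\ref{ext}.
\end{proof}

\begin{lemma}\label{dist}
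If $f,w\in M$ and $|w|\le\dist(f,E^{\mathrm a})$, then $Df=w$ for some $D\in T_E$.
\end{lemma}

\begin{proof}
After scaling we may assume $w\in K^\times$; then $f$ is transcendental over $E$. Let $\alpha$ be algebraic over $E^{\mathrm a}$. Its minimal polynomial over $E^{\mathrm a}$ remains irreducible over the complete field $M$, so all its conjugates have the same distance to $f$. Their average lies in $E^{\mathrm a}$, and therefore $|f-\alpha|\ge|w|$. For a nonzero polynomial $p$ over $E$ with roots $\alpha_j$ we obtain
$$\left|\frac{w\,(dp/dX)(f)}{p(f)}\right|=\Big|\sum_j\frac{w}{f-\alpha_j}\Big|\le1.$$
So the derivation $w\,d/df$ of $E(f)$ has norm $\le1$, and Lemma~\ref{ext} applies.
\end{proof}

\subsection*{New hulls}
Let $D\in T_K$ with $\|D\|<1$, and let $M_D$ be the valued field $M$ with the derivation $\der+D$. If $f\prec1$, then $v(Df)>\Delta$. Every value below $(\Gamma^>)'$ is bounded above by an element of $\Delta$, so \eqref{strict} shows that $M_D$ is a hull of $K$. It induces on $\dot M$ the same derivation as $M$. Let $A_D$ be the operator on $M_D$ with the same coefficients as $A$, and let $\ell_D$ be its residue map.

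\begin{lemma}\label{change}
Let $h\in M$ and $A(y)\in h+\OO_K$.
\begin{enumerate}
\item[(i)] If $\|D\|\max(1,|h|)<1$, then $\ell_D(h)=\ell(h)$.
\item[(ii)] If $Dy^{(j)}=0$ for $j<r-1$ and $Dy^{(r-1)}=c\in\OO_K$, then $\ell_D(h)=\ell(h)-[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $|A_D(y)-A(y)|\le\|D\|\,|y|<1$ by \eqref{size}. In (ii) we have $A_D(y)=A(y)+c$.
\end{proof}

\subsection*{Differentials}
Let $E$ be a differential subfield. The space $\Omega=\Omega_{M/E}$ of K\"ahler differentials is a left $M[\der]$-module with $\der(a\,db)=a'\,db+a\,d(b')$. Give it the seminorm
$$\|\omega\|_E=\sup\big\{|\langle D,\omega\rangle|:D\in T_E\big\}.$$
Clearly $\|df\|_E\le|f|$. For $D\in T_E$ we have $[\der,D]\in T_E$ and $\langle D,\der\omega\rangle=\langle D,\omega\rangle'-\langle[\der,D],\omega\rangle$. Hence
\begin{equation}\label{contr}
\|L\omega\|_E\le\|L\|\,\|\omega\|_E\qquad(L\in M[\der]).
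\end{equation}
Enlarging $E$ can only decrease $\|L\,df\|_E$.

We shall use Ingleton's theorem \cite{In}: over a spherically complete field, a linear functional on a subspace of an ultrametric seminormed space extends to the whole space with the same norm. A functional on $\Omega$ of norm $\le\theta$ defines a derivation $D$ of $M$ over $E$ with $\|D\|\le\theta$.

\section{Poles}\label{sec:poles}

\subsection*{A differential-algebraic lemma}

\begin{lemma}\label{pole}
Let $\kappa\subseteq\Lambda$ be differential fields of characteristic zero, with nontrivial derivation on $\kappa$. Let $f\in\Lambda$ be transcendental over $\kappa$ and put $\Phi=\kappa\langle f\rangle$. Let $B\in\Phi[\der]$ be monic of order $r\ge1$ and irreducible in $\Lambda[\der]$. For each $e\in\kappa$, suppose that $u_e\in\Lambda$ satisfies $B(u_e)=1/(f-e)$. Then there is $S\subseteq\kappa$ with $\card S=\card\kappa$ such that the $u_e^{(j)}$ with $e\in S$ and $j<r$ are algebraically independent over $\Phi$.
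\end{lemma}

\begin{proof}
We first find such a large set $S$ and, for each $e\in S$, a valuation $w_e\colon\Phi^\times\to\Z$, trivial on $\kappa$, with these properties: its valuation ring is closed under $\der$ and contains the coefficients of $B$, and
$$w_e(f-e)=1,\qquad w_e\big((f-e)'\big)=0.$$

If $f$ is d-transcendental over $\kappa$, take the $(f-e)$-adic valuation of $\kappa(f',f'',\dots)(f)$. All but finitely many $e$ will do.

Otherwise let $P\in\kappa\{Y\}$ be a minimal annihilator of $f$, of order $s\ge1$. Then $\Phi$ is generated by $f^{(s)}$ over the purely transcendental extension $\kappa(f,\dots,f^{(s-1)})$. Let $R_e$ be the localization of $\kappa[f,\dots,f^{(s-1)}]$ at the prime ideal $(f-e)$, and let $w_e$ extend its valuation to $\Phi$. For all but finitely many $e$, the minimal polynomial of $f^{(s)}$ has coefficients in $R_e$ and unit discriminant, and the coefficients of $B$ are $w_e$-integral. For these $e$, $w_e$ is unramified and its valuation ring is a localization of $R_e[f^{(s)}]$. Differentiating the minimal polynomial shows that this ring is closed under $\der$.

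If $s\ge2$, then $f'-e'$ is a unit of $R_e$. If $s=1$, then $w_e(f'-e')>0$ would force $P(e)=0$. So it remains to see that $P(e)\ne0$ for $\card\kappa$ many $e$. As the derivation of $\kappa$ is nontrivial, there is $e_0\in\kappa$ with $P(e_0)\ne0$. For each $e\in\kappa$, the expression $P(e_0+ne)$ is a nonzero polynomial in the integer $n$, hence is nonzero for some $n$ with $1\le n\le1+\deg P$. This gives the required cardinality.

Now let $S_0\subseteq S$ be finite, and assume inductively that the $u_a^{(j)}$ with $a\in S_0$, $j<r$ are algebraically independent over $\Phi$. They generate a differential field $\Phi_1$ over $\Phi$. Let $e\in S\setminus S_0$ and let $w$ be the Gauss extension of $w_e$ to $\Phi_1$. Its valuation ring is closed under $\der$, because $w(f-a)=0$ for $a\in S_0$. Let $u\in\Phi_1$. If $w(u)\ge0$, then $w(B(u))\ge0$. If $w(u)<0$, then $w(u')=w(u)-1$, so $w(B(u))=w(u)-r\le-2$. Thus $B(u)=1/(f-e)$ has no solution in $\Phi_1$ and, by taking traces, none that is algebraic over $\Phi_1$.

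Therefore $du_e\ne0$ in $\Omega_{\Lambda/\Phi_1}$, while $B\,du_e=0$. Since $B$ is irreducible, it generates the annihilator of $du_e$. So $du_e,\dots,du_e^{(r-1)}$ are linearly independent, and $u_e,\dots,u_e^{(r-1)}$ are algebraically independent over $\Phi_1$.
\end{proof}

\subsection*{Application}
\emph{In this subsection $\dot K\ne\dot M$.} Then $\Delta\ne\{0\}$, so $\dot M$ is a hull of $\dot K$ by Lemma~\ref{spec}. The henselian field $\dot K$ is algebraically closed in $\dot M$, and its derivation is nontrivial.

Choose $f\in M$ with $|f|=1$, $\dot f\notin\dot K$, and $\dot\lambda\in\dot K\langle\dot f\rangle$; if $\dot\lambda\notin\dot K$, then $f=\lambda$ will do. Choose $b\in K$ with $|b|>1$. For $e\in K$ with $|e|\le1$ put $h_e=1/(f-e)$, and take $u_e\in M$ with
$$A(bu_e)\in bh_e+\OO_K.$$
Then $|u_e|\le1$ by \eqref{size}, and $B(\dot u_e)=\dot h_e$, where $B$ is the reduction of $b^{-1}Ab$. This $B$ is the image of $\dot A$ under the automorphism of $\dot M[\der]$ that adds the residue of $b^\dagger$ to $\der$, so it is irreducible by Lemma~\ref{irr}. Lemma~\ref{pole} gives a set $S$ of such elements $e$, with $\card S=\card\dot K$, such that the $\dot u_e^{(j)}$ with $e\in S$, $j<r$ are algebraically independent over $\dot K\langle\dot f\rangle$.

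\begin{cor}\label{unc}
The transcendence degree of $\dot M$ over $\dot K$ is uncountable.
\end{cor}

\begin{proof}
If $\dot K$ is uncountable, then so is $S$. If $\dot K$ is countable, use that a spherically complete field with nontrivial valuation is uncountable.
\end{proof}

\begin{prop}\label{count}
The field $K$ has at least $2^{\card\dot K}$ hulls in each of these cases:
\begin{enumerate}
\item[(a)] $\card M<2^{\card\dot K}$;
\item[(b)] $|K^\times|$ is discrete, $\lambda\in K$, and $\dot M$ is d-algebraic over $\dot K$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (b) we make two preparations. We take $b$ with $|b|>1$ as small as possible. Next, let $P\in K\{Y\}$, of order $s\ge1$ and with coefficients of absolute value $\le1$, lift a minimal annihilator of $\dot f$ over $\dot K$. We arrange that $P(f)=0$, as follows. The separant of $\dot P$ does not vanish at $\dot f$, so Hensel's lemma gives $\epsilon\in M$ with $|\epsilon|<1$ and $P(f,\dots,f^{(s-1)},f^{(s)}+\epsilon)=0$. By Corollary~\ref{gauss} there is $D\in T_K$ that sends $f^{(s-1)}$ to $1$ and the lower derivatives of $f$ to $0$. We replace $M$ by $M_{\epsilon D}$, which does not change $\dot M$, and only then choose the $u_e$ and $S$.

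Fix $c\in\OO_K$ with $[c]\ne0$. For $J\subseteq S$, Corollary~\ref{gauss} gives $D_J\in T_K$ with $\|D_J\|\le|b|^{-1}$ that sends $u_e^{(r-1)}$ to $c/b$ for $e\in J$ and vanishes on all other $u_e^{(j)}$ with $e\in S$, $j<r$. In case (b) we also make $D_J$ vanish on $f,\dots,f^{(s-1)}$. Let $M_J$ be the resulting hull and $\ell_J$ its residue map. By Lemma~\ref{change}(ii),
$$J=\{e\in S:\ \ell_J(bh_e)\ne\ell(bh_e)\}.$$
Fix $J_0$, and consider the sets $J$ for which there is an isomorphism $\sigma\colon M_J\to M_{J_0}$ over $K$. We have
$$\ell_J(bh_e)=\ell^*\big(b/(\sigma f-e)\big),$$
where $\ell^*$ is the residue map of $M_{J_0}$ formed from $\sigma\lambda$. So $J$ is determined by the pair $(\sigma f,\sigma\lambda)$, and there are at most $\card M$ such $J$. This settles (a).

In case (b) we have $\ell^*=\ell_{J_0}$. By Corollary~\ref{rigid} applied to $\dot K$, the map $\sigma$ induces the identity on $\dot M$. Hence $\sigma f=f+z/b$ with $|z|\le1$. Then $b/(\sigma f-e)$ differs from $bh_e-zh_e^2$ by an element of absolute value $<1$, so $J$ is determined by $\dot z$. Both $f$ and $\sigma f$ are zeros of $P$ in $M_{J_0}$. Taylor expansion shows that $\dot z$ is annihilated by the reduction of
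$$b\Big(\sum_{j\le s}\frac{\partial P}{\partial Y^{(j)}}(f)\,\der^j\Big)b^{-1},$$
which is a nonzero operator over $\dot M$ that does not depend on $J$. Its kernel is finite-dimensional over the constant field of $\dot M$, and this constant field embeds in $k$ because $\dot M$ is asymptotic. So there are at most $\card k\le\card\dot K$ such $J$, which settles (b).
\end{proof}

\section{Finding Generic Elements}\label{sec:gen}

\noindent
\emph{In this section $K$ is not dense in $M$.} Let $E$ be a differential subfield. We call $g\in M$ \emph{generic over $E$} if for some real $\rho>0$,
\begin{equation}\label{generic}
\|L\,dg\|_E\ge\rho\|L\|\qquad\text{for all }L\in M[\der].
\end{equation}

\begin{lemma}\label{resgen}
If $|g|=1$ and $\dot g$ is d-transcendental over $\dot E$, then $g$ is generic over $E$.
\end{lemma}

\begin{proof}
Corollary~\ref{gauss}, applied to $g,g',g'',\dots$, gives for each $j$ some $D\in T_E$ with $\langle D,L\,dg\rangle=L_j$.
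\end{proof}

\noindent
To find other generic elements we use Riesz's lemma: if $W$ is a $K$-subspace of $M$ that is not dense and $\theta<1$, then $\dist(z,W)>\theta$ for some $z$ with $|z|=1$.

\begin{lemma}\label{nondense}
If a field $E$ has countable transcendence degree over $K$, then $E^{\mathrm a}$ is not dense in $M$.
\end{lemma}

\begin{proof}
If $\dot K\ne\dot M$, this follows from Corollary~\ref{unc}. Suppose $\dot K=\dot M$. Then $M$ is an immediate extension of $K$ for $|\cdot|$, so every closed intermediate field is algebraically closed in $M$. Moreover $|K^\times|$ is dense in $\R^>$, since otherwise $K$ would be dense in $M$.

Let $\hat K$ be the closure of $K$, let $f_1,f_2,\dots$ be a transcendence basis of $E$ over $K$, and let $R$ be the closure of $\hat K[f_1,f_2,\dots]$. Each nonzero element of $R$ is $a(1-\epsilon)$ with $a\in K$, $\epsilon\in R$, $|\epsilon|<1$. So $R$ is a field, and thus $E^{\mathrm a}\subseteq R$. Also $R$ is the closure of an increasing union of finite-dimensional $\hat K$-spaces $W_n$. Each $W_n$ is closed, and is proper because $M$ is transcendental over $\hat K$.

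Take $r_0>r_1>\cdots>1$ in $|K^\times|$. By Riesz's lemma, every closed ball of radius $r_n$ contains a closed ball of radius $r_{n+1}$ disjoint from $W_n$. This yields a nest of balls, and a point in its intersection has distance $\ge1$ from $R$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $E$ be a differential subfield of countable transcendence degree over $K$, let $n\ge0$, and let $\theta<1$. Then there is $f\in M$ with $|f|\le1$ such that $\|L\,df\|_E\ge\theta\|L\|$ for all $L$ of order $\le n$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ with $\eta^{(n+1)^2}\ge\theta$, and let $i,j,m$ range over $\{0,\dots,n\}$. By Lemmas~\ref{nondense} and~\ref{dist} and Riesz's lemma, we can choose successively $f_i\in M$ and $D_i\in T_{E(f_0,\dots,f_{i-1})}$ with $|f_i|\le1$ and $|D_if_i|\ge\eta$. The matrix $(D_if_m)$ is triangular, so its determinant has absolute value $\ge\eta^{n+1}$.

Since $K$ is not dense in $M$, we have $\Gamma\not\cong\Z$. Hence there is $t\in K$ with $t\prec1$ and $|t|\ge\eta$. We look for $f$ of the form $\sum_mc_mt^{\nu_m}f_m$ with integers $c_m$ and $0\le\nu_m\le n$. For such $f$,
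$$D_if^{(j)}=\sum_mc_mt^{\nu_m}p_{ijm}(\nu_m),\qquad p_{ijm}(X):=D_i\big((\der+Xt^\dagger)^j(f_m)\big),$$
where $X$ is treated as a constant. The polynomial $p_{ijm}$ has degree $\le j$, and its coefficient of $X^j$ is $(t^\dagger)^jD_if_m$. View $\det(D_if^{(j)})$ as a polynomial in $c_0,\dots,c_n$. The coefficient of $c_0\cdots c_n$ is $t^{\nu_0+\dots+\nu_n}G(\nu_0,\dots,\nu_n)$, where
$$G(X_0,\dots,X_n)=\sum_\tau\det\big(p_{ij\tau(j)}(X_{\tau(j)})\big)_{i,j}$$
and $\tau$ runs over the permutations of $\{0,\dots,n\}$. Only the identity contributes to the coefficient of $X_1X_2^2\cdots X_n^n$ in $G$. This coefficient is therefore $(t^\dagger)^{n(n+1)/2}\det(D_if_m)$, of absolute value $\ge\eta^{n+1}$.

As $\dot M$ has characteristic zero, a polynomial over $M$ of degree $\le d$ in each variable attains its Gauss norm at a point with coordinates in $\{0,\dots,d\}$. So we can choose the $\nu_m$ with $|G(\nu)|\ge\eta^{n+1}$, and then the $c_m$ with
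$$|\det(D_if^{(j)})|\ge\eta^{n(n+1)}\eta^{n+1}\ge\theta.$$
All entries of this matrix have absolute value $\le1$. By Cramer's rule, we get $\max_i|\sum_jL_jD_if^{(j)}|\ge\theta\|L\|$ for $L$ of order $\le n$.
\end{proof}

\begin{prop}\label{baire}
Let $E$ be a differential subfield of countable transcendence degree over $K$. Then $M$ has an element that is d-transcendental over $E$. If $|K^\times|$ is dense in $\R^>$, then $M$ has an element that is generic over $E$.
\end{prop}

\begin{proof}
Take $a_n\in K^\times$ with $r_n=|a_n|$ strictly decreasing; in the dense case take all $r_n>1$. Put $g_{-1}=0$. Given $g_{n-1}$, apply Lemma~\ref{cyclic} to $F=E\langle g_{n-1}\rangle$ with $\theta>r_{n+1}/r_n$, and put $g_n=g_{n-1}+a_nf$. For $L\ne0$ of order $\le n$,
$$\|L\,dg_n\|_E\ \ge\ \|L\,dg_n\|_F\ =\ \|La_n\,df\|_F\ >\ r_{n+1}\|L\|.$$
By spherical completeness there is $g\in M$ with $|g-g_n|\le r_{n+1}$ for all $n$. By \eqref{contr}, $\|L\,dg\|_E>r_{n+1}\|L\|$ for all $L\ne0$ of order $\le n$. Thus $dg,dg',\dots$ are linearly independent, so $g$ is d-transcendental over $E$. In the dense case \eqref{generic} holds with $\rho=1$.
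\end{proof}

\section{Using a Generic Element}\label{sec:use}

\noindent
\emph{In this section $E=K\langle\lambda\rangle$, and $g\in M$ is generic over $E$, with $\rho$ as in \eqref{generic}.} We write $\|\omega\|$ for $\|\omega\|_E$. For each $h\in M$ fix $y_h\in M$ with $A(y_h)\in h+\OO_K$, and put $y=y_{g^2}$. Since $A\in E[\der]$, we have in $\Omega$
$$A\,dy_{a_0+ag}=a\,dg\quad(a_0,a\in K),\qquad A\,dy=2g\,dg.$$
Let $N\subseteq\Omega$ be the $M[\der]$-submodule generated by $dg$ and the $dy_h$ with $h\in K+Kg$. The next estimate expresses that the residues of $K+Kg$ do not determine the residue of $g^2$.

\begin{lemma}\label{far}
We have $\dist(dy,N)\ge\rho^2$.
\end{lemma}

\begin{proof}
The $\omega\in\Omega$ that satisfy $B\omega=B_1\,dg$ for some $B\ne0$ and $B_1$ in $M[\der]$ form a submodule containing $N$ and $dy$. As $dg$ is not a torsion element, Ore localization gives an $M[\der]$-linear map $\pi$ from this submodule to $\mathbb D$ with $\pi(\omega)=B^{-1}B_1$. By \eqref{contr} and \eqref{generic},
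$$\|\omega\|\ \ge\ \|B_1\,dg\|/\|B\|\ \ge\ \rho\|\pi(\omega)\|.$$
Let $\omega\in dy+N$. It suffices to show that $\|\pi(\omega)\|\ge\rho$. We have
$$\pi(\omega)=2A^{-1}g+C_0+\sum_{m=1}^nC_mA^{-1}a_m\qquad(C_m\in M[\der],\ a_m\in K).$$
The Ore condition in $E[\der]$ gives a nonzero $L\in E[\der]$ with $A^{-1}a_mL\in E[\der]$ for all $m$. Multiplying $L$ on the right by an element of $K$, we arrange $\|L\|=1$. Then
$$A\,\pi(\omega)\,L=2gL+AC\quad\text{with }C\in M[\der],\qquad\text{so}\quad\|\pi(\omega)\|=\|2gL+AC\|.$$

Let $\chi\colon M[\der]\to M$ be the right $M$-linear map that vanishes on $A\,M[\der]$ and on $\der,\dots,\der^{r-1}$, with $\chi(1)=1$. Since $A\in E[\der]$ is monic of norm $1$, division by $A$ shows that $\chi(\der^j)\in E$ and $|\chi(\der^j)|\le1$ for all $j$. Thus $|\chi(X)|\le\|X\|$ for all $X\in M[\der]$, and so $\|\pi(\omega)\|\ge|\chi(gL)|$.

Write $L=\sum_j\der^jl_j$ with $l_j\in E$. From $g\der^j=\sum_{i\le j}(-1)^i\binom ji\der^{j-i}g^{(i)}$ we get $\chi(gL)=L^\sharp(g)$, where
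$$L^\sharp=\sum_i(-1)^i\Big(\sum_{j\ge i}\binom ji\chi(\der^{j-i})\,l_j\Big)\der^i\ \in\ E[\der].$$
If $i$ is the largest index with $|l_i|=1$, then the coefficient of $\der^i$ in $L^\sharp$ has absolute value $1$. Hence
$$|\chi(gL)|=|L^\sharp(g)|\ge\|d(L^\sharp(g))\|=\|L^\sharp\,dg\|\ge\rho.\qedhere$$
\end{proof}

\begin{lemma}\label{move}
Suppose $\rho>1$. Then there is $D\in T_{E\langle g\rangle}$ with $\|D\|\le\rho^{-2}$ such that $\ell_D=\ell$ on $K+Kg$ and $\ell_D(g^2)\ne\ell(g^2)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_N$ be the distance to $N$; it also satisfies \eqref{contr}. Let $B\in M[\der]$ have order $<r$ and norm $1$. Since $\dot A$ is irreducible, there are operators $B_1,B_2$ of norm $\le1$ and $C$ of norm $<1$ with $B_1B+B_2A=1+C$. As $A\,dy\in N$, Lemma~\ref{far} gives
$$\|B\,dy\|_N\ge\|B_1B\,dy\|_N=\|dy+C\,dy\|_N=\|dy\|_N\ge\rho^2.$$
A monic operator has norm $\ge1$. It follows that $dy^{(r-1)}$ has distance $\ge\rho^2$ from the subspace $N_1=N+\sum_{j<r-1}M\,dy^{(j)}$.

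Take $c\in\OO_K$ with $[c]\ne0$. Ingleton's theorem yields a functional on $\Omega$ of norm $\le\rho^{-2}$ that vanishes on $N_1$ and sends $dy^{(r-1)}$ to $c$. The corresponding derivation $D$ vanishes on $E\langle g\rangle$, and on $y_h$ and all its derivatives for $h\in K+Kg$. Now apply Lemma~\ref{change}(ii).
\end{proof}

\begin{prop}\label{many}
The field $K$ has at least $2^{\aleph_0}$ hulls.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the set of all $D\in T_{E\langle g\rangle}$ with $\|D\|\le1/2$ and $\ell_D=\ell$ on $K+Kg$, with the metric $\|D_1-D_2\|$. It contains $0$. For each $h\in M$ the function $D\mapsto\ell_D(h)$ is locally constant, by Lemma~\ref{change}(i) applied to the hulls $M_D$. Hence $\mathcal X$ is complete.

Let $D\in\mathcal X$. The seminorm on $\Omega$ and the derivatives of $g$ are the same for $M_D$ as for $M$. So for $b\in K^\times$, the element $bg$ is generic over $E$ in $M_D$, with constant $\rho|b|$. Applying Lemma~\ref{move} to $M_D$ and $bg$ with $|b|$ large, we find points of $\mathcal X$ arbitrarily close to $D$ whose residue map differs from $\ell_D$ somewhere on $Kg^2$. Thus every ball in $\mathcal X$ contains two arbitrarily small closed balls on which, for some $h\in Kg^2$, the function $D\mapsto\ell_D(h)$ takes two different constant values.

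Iterating this along a binary tree, we get $2^{\aleph_0}$ points of $\mathcal X$ whose residue maps have pairwise different restrictions to $Kg^2$. By Corollary~\ref{pin}, an isomorphism over $K$ between two of the corresponding hulls would fix $g$ and preserve residues. So these hulls are pairwise non-isomorphic over $K$.
\end{proof}

\section{Proof of the Theorem, and Examples}\label{sec:end}

\subsection*{The reduction}
We saw in the introduction that (D) and (L) are each sufficient. Suppose now that both fail. We may assume that $K$ is henselian. Let $M$ be a hull of $K$. As $K$ is not dense in $M$, there are $f\in M$ with $f\asymp1$ and $\gamma\in\Gamma^>$ such that $v(f-a)<\gamma$ for all $a\in K$. Let $\Delta'$ be the convex subgroup generated by $\gamma$, and let $\Delta$ be the largest proper convex subgroup of $\Delta'$.

If $K$ is not of the second kind, we make it of the first kind by compositional conjugation. If $K$ is of the second kind, then $\Gamma$ has no least nontrivial convex subgroup. We then choose $\delta_0,\delta_1\in\Delta^>$ with $\delta_0=o(\delta_1)$, and conjugate so that $\psi(\delta_0)=0$.

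In both cases $\Delta'$ is adapted. The field $K|_{\Delta'}$ is henselian and not dense in $M|_{\Delta'}$, and (L) fails for it. By Lemma~\ref{spec} we may replace $K$ and $M$ by these specializations. The standing assumptions of Sections~\ref{sec:pert} and~\ref{sec:gen} are now satisfied. Choose $\lambda$ in $K$ if that is possible, and put $E=K\langle\lambda\rangle$. By Proposition~\ref{many}, we are done whenever $M$ has an element generic over $E$.

\medskip\noindent
\emph{Case 1: $|K^\times|$ is dense in $\R^>$.} Proposition~\ref{baire} provides a generic element.

\medskip\noindent
\emph{Case 2: $\lambda\notin K$.} Then $K$ is of the second kind, and no $a\in K$ satisfies $v(\lambda-a)>\Psi$. Since $\Psi<\delta_0'=\delta_0$, we have $v(\lambda-a)<\delta_0$ for all $a\in K$. Let $\Delta_1\subseteq\Delta$ be the convex subgroup generated by $\delta_1$. Then $K|_{\Delta_1}$ is not dense in its hull $M|_{\Delta_1}$, and it satisfies the standing assumptions of Section~\ref{sec:pert}. The differential field $E|_{\Delta_1}$ has countable transcendence degree over it. By Proposition~\ref{baire}, some element of $M|_{\Delta_1}$ is d-transcendental over $E|_{\Delta_1}$; lift it to $g\in M$.

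Then $|g|=1$, and $\dot g$ is d-transcendental over $\dot E$. Indeed, a nontrivial relation over $\dot E$, scaled so that the least valuation of its coefficients is $0$, would reduce to one over $E|_{\Delta_1}$. So $g$ is generic over $E$ by Lemma~\ref{resgen}.

\medskip\noindent
\emph{Case 3: $|K^\times|$ is discrete and $\lambda\in K$.} Here $E=K$, and $\dot K\ne\dot M$ because $K$ is not dense in $M$. If some element of $\dot M$ is d-transcendental over $\dot K$, then Lemma~\ref{resgen} provides a generic element. Otherwise Proposition~\ref{count}(b) gives at least $2^{\aleph_0}$ hulls.

\medskip\noindent
This proves the theorem. \qed

\subsection*{Examples}
A field of the second kind is \emph{$\lambda$-free} if \eqref{lambda} has no solution in it. Such a field is not dense in any of its hulls, since the solutions of \eqref{lambda} in a hull form a nonempty open set. Liouville closed $H$-fields are henselian and $\lambda$-free \cite[Section~11.6]{ADH}. So none of them has the uniqueness property. In some cases we can give the exact number of hulls.

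\begin{cor}\label{exact}
Let $K$ be a henselian $H$-field with constant field $\R$ whose hulls have cardinality $2^{\aleph_0}$. Suppose that $K|_{\Delta_0}$ is not spherically complete for some proper convex subgroup $\Delta_0$ of $\Gamma$. Then $K$ has exactly $2^{2^{\aleph_0}}$ hulls.
\end{cor}

\begin{proof}
Condition (D) fails, and we can carry out the reduction above with $\gamma>\Delta_0$. Then $\Delta\supseteq\Delta_0$, so $\dot K\ne\dot M$, and $\card\dot K=2^{\aleph_0}$. Proposition~\ref{count}(a) gives the lower bound. The upper bound holds because the valued field underlying a hull is unique and carries at most $2^{2^{\aleph_0}}$ derivations.
\end{proof}

\noindent
This applies to $\T$. Its value group has cardinality $2^{\aleph_0}$ and only countable well-ordered subsets (see \cite{AD}), so the Hahn field underlying its hulls has cardinality $2^{\aleph_0}$. By Case~2 above, $\lambda$-freeness gives a suitable $\Delta_0$.

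It also applies to the henselization of the Hardy field $\R(x,\mathrm e^x)$, with $\Delta_0=\Z\,vx$. Here two non-isomorphic hulls are easy to describe. In the hull $\R((x^{-1}))((\mathrm e^{-x}))$, the divergent series $y=\sum_nn!\,x^{-n-1}$ solves $y'+y=1/x$. It is transcendental over $\R(x)$, so by Corollary~\ref{gauss} we can perturb the derivation $x\,d/dx$ to obtain a hull in which $y'+y=(1+\mathrm e^{-x})/x$. If one hull contained solutions of both equations, their difference $z$ would satisfy $(\mathrm e^xz)'=1/x$. This is impossible, since $v(1/x)=\max\Psi$.

\end{document}
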